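\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,yhmath,hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
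\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lex}{le}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HC}{HC}

\begin{document}

\title[Quantum Arens-Michael envelopes over arbitrary fields]{Quantum Arens-Michael envelopes over arbitrary non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be any complete non-archimedean field and suppose that $q\in L^\times$ is not a root of unity. We prove that the Arens-Michael envelope of $U_q(\g)$ is always Fr\'echet-Stein, and that the envelope of $\Of_q(G)$ is Fr\'echet-Stein exactly when $|q|=1$. For $|q|=1$ we also treat the completion of $U_q(\g)$ defined by Dupr\'e. We identify its thick category $\Of$, integral or not, with the category of all coadmissible modules in which the Borel-finite vectors are dense, and we compare Ext groups. Finally we show that the centre of either completion is the algebra of entire functions on affine space. This proves a conjecture of Dupr\'e.
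\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
The Arens-Michael envelope of the enveloping algebra of a $p$-adic Lie algebra is a basic example of a Fr\'echet-Stein algebra in the sense of Schneider and Teitelbaum \cite{ST}. In the reductive case, its centre was computed by Kohlhaase \cite{Koh} and its category $\Of$ by Schmidt \cite{Sch}. Following a proposal of Soibelman \cite{Soi}, non-archimedean completions of quantum groups were constructed by Lyubinin \cite{Lyu} for $\mathfrak{sl}_2$, and by Smith \cite{Smi} and Dupr\'e \cite{Dup} in general.

The work closest to ours is \cite{Dup}. It concerns the Arens-Michael envelope $\wideparen{\Of_q}$ of the quantized coordinate ring, and a completion $\U^1$ of $U=U_q(\g)$ in which the $K_\nu$ have norm $1$. Dupr\'e assumes that the ground field is discretely valued of characteristic $0$, that its residue characteristic is not $2$ (nor $3$ in type $G_2$), and that $q$ reduces to $1$. He shows that both algebras are Fr\'echet-Stein, and that the integral category $\Of$ of $U$ is equivalent to a category $\hat\Of$ of coadmissible $\U^1$-modules. He also conjectures a Harish-Chandra isomorphism for the closure of $Z(U)$ in $\U^1$ \cite[Conjecture 5.10]{Dup}, and verifies it for $\mathfrak{sl}_2$.

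Here $L$ is an arbitrary complete non-archimedean field, and $q$ is only required not to be a root of unity. For $|q|=1$ we consider a family of completions $\U^\sigma$, $1\leq\sigma\leq\infty$, running from Dupr\'e's algebra $\U^1$ to the full Arens-Michael envelope $\U^\infty=\wideparen U$.

Our first result settles the Fr\'echet-Stein property for all such $q$. If $|q|=1$, then $\wideparen{\Of_q}$ and all the $\U^\sigma$ are Fr\'echet-Stein, and the maps $\Of_q\to\wideparen{\Of_q}$ and $U\to\wideparen U$ are faithfully flat (Corollary \ref{FS}). If $|q|\neq1$, then $\wideparen U$ is still Fr\'echet-Stein, but $\wideparen{\Of_q}$ never is (Theorem \ref{nonunit}). The case $|q|=1$ follows from a general theorem on algebras whose generators $q$-commute up to terms of lower degree.

Our second result strengthens the equivalence of categories. Let $|q|=1$ and $\sigma<\infty$. We show that $M\mapsto\U^\sigma\otimes_UM$ identifies the thick category $\Of$, for all weights that are continuous on $\U^\sigma$, with the category of coadmissible modules in which the $U^{\geq0}$-finite vectors are dense (Theorem \ref{main}). The finiteness and semisimplicity conditions in the definition of $\hat\Of$ are therefore not needed. For $\sigma=\infty$ the same holds provided that the weights are bounded. The functor moreover preserves all Ext groups between modules whose weights satisfy a Diophantine condition (Theorem \ref{ext}). This condition always holds for integral weights, and Example \ref{ext} shows that it cannot be omitted.

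Our third result is Dupr\'e's conjecture, for every $\g$ and in a stronger form. For $|q|=1$ and every $\sigma$, the \emph{whole} centre of $\U^\sigma$ is the algebra of entire functions in the standard generators of $Z(U)$ (Theorem \ref{HC}). The centre of a different, Banach, completion was studied in \cite{DupBB}.

Several of our arguments have antecedents. The division lemma in \ref{division} adapts the method of Gr\"obner bases in Tate algebras, for which see \cite{CVV}. The flatness argument in \ref{shrink} is modelled on the treatment of Weierstrass domains by Ardakov and Wadsley \cite[\S4]{AW}, but it requires no Ore extension. For classical enveloping algebras, non-discrete valuations are handled in \cite{Ard} and faithful flatness is proved in \cite{ABW}. Separating weights by integer-valued polynomials is an idea from \cite[5.1]{Dup}, credited there to Wadsley. Related comparisons of Ext groups, for classical algebraic weights, occur in \cite{BQ}. Our description of $\wideparen U$ for $|q|\ne1$ follows Aristov's argument over $\mathbb C$ \cite{Ari}.

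\subsection{Future research}
We do not address Soibelman's conjectures on quantum distribution algebras \cite{Soi}. It would be interesting to know whether the method of \ref{shrink} applies to them.

\subsection{Structure of the paper}
Section 2 states the results that we quote. The completions are defined in Section 3, and their Fr\'echet-Stein structures are studied in Section 4. Section 5 deals with category $\Of$, and Section 6 with the centre.

\subsection{Conventions and notation}
The field $L$ is complete for a non-trivial non-archimedean absolute value. Its characteristic is arbitrary and $R$ is its valuation ring. Seminorms are non-archimedean, and an \emph{algebra seminorm} is submultiplicative with $\norm1\leq1$. Modules are left modules unless we say otherwise. The words Noetherian and flat, applied to rings and ring maps, refer to both sides. We put $\N=\Z_{\geq0}$.

Fix a semisimple Lie algebra $\g$ of rank $n\geq1$, with simply connected group $G$, simple roots $\alpha_i$, fundamental weights $\varpi_i$, weight lattice $P$, root lattice $Q$, Weyl group $W$, longest element $w_0$ and Weyl vector $\rho$. The invariant form is normalised so that short roots have square length $2$, and $d$ is the least positive integer with $d\langle P,P\rangle\subseteq\Z$. We fix $q^{1/d}\in L^\times$, not a root of unity, and put $q_i=q^{\langle\alpha_i,\alpha_i\rangle/2}$. For $\mu=\sum m_i\alpha_i$ we write $\htt\mu=\sum m_i$.

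\section{Preliminaries}

\subsection{Quantized enveloping algebra}\label{Uq}
Let $U$ be the simply connected quantized enveloping algebra. It has generators $E_i$, $F_i$, $K_\nu$ ($\nu\in P$), subject to $K_0=1$, $K_\nu K_{\nu'}=K_{\nu+\nu'}$, the quantum Serre relations, and
$$K_\nu E_iK_{-\nu}=q^{\langle\nu,\alpha_i\rangle}E_i,\quad K_\nu F_iK_{-\nu}=q^{-\langle\nu,\alpha_i\rangle}F_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}}.$$
The symbols $U^0$, $U^\pm_{\pm\mu}$, $U^{\geq0}$ and the divided powers $E_i^{(k)}$, $F_i^{(k)}$ are as in \cite{Jan}. A treatment of the simply connected form over an arbitrary field is given in \cite{VY}. We use the following facts.

(U1) There are root vectors $E_{\beta_j}$, $F_{\beta_j}$ ($1\leq j\leq N$), including the $E_i$ and $F_i$, such that the ordered monomials $F^aK_\nu E^b$ with $a,b\in\N^N$ and $\nu\in P$ form a basis of $U$. For $i<j$, the element $E_{\beta_j}E_{\beta_i}$ equals a power of $q$ times $E_{\beta_i}E_{\beta_j}$, plus a combination of monomials of the same weight in the $E_{\beta_k}$ with $i<k<j$. The same holds for the $F$'s. Each $[E_{\beta_i},F_{\beta_j}]$ is a combination of basis monomials of height $\sum_k(a_k+b_k)\htt\beta_k<\htt\beta_i+\htt\beta_j$. See \cite[Chapter 8]{Jan} and \cite[\S\S9--10]{DP}.

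(U2) The Drinfeld pairings $(\,,):U^-_{-\mu}\times U^+_\mu\to L$ are non-degenerate \cite[6.12, 8.30]{Jan}. Let $\mu=\sum m_i\alpha_i$. If one of $y,x$ is a word in the Chevalley generators and the other is a product of their divided powers, then
$$(y,x)\in\prod_i(q_i-q_i^{-1})^{-m_i}\,\Z[q^{\pm1}].$$
Indeed, removing a letter from the word amounts to applying a twisted derivation to the other argument \cite[6.14--6.17]{Jan}. That derivation sends a $k$-th divided power to zero or to a power of $q$ times the $(k-1)$-st.

(U3) Let $\pr:U\to U^-U^0$ be the projection killing the monomials with $b\neq0$. For bases $(x_j)$ of $U^+_\mu$ and $(y_k)$ of $U^-_{-\mu}$, the Shapovalov determinant $\det(\pr(x_jy_k))\in U^0$ is non-zero \cite[1.9]{DK}. Its coefficient of $K_\mu$ is a non-zero multiple of the determinant of the Drinfeld pairing.

\subsection{Central elements}\label{central}
For a character $\xi:P\to L^\times$, let $M(\xi)$ be the Verma module on whose generator $K_\nu$ acts by $\xi(\nu)$, and let $V(\xi)$ be its simple quotient. For $\lambda\in P$ we write $q^\lambda$ for the character $\nu\mapsto q^{\langle\lambda,\nu\rangle}$. For $\lambda\in P^+$ put $V_\lambda=V(q^\lambda)$. This module has Weyl's character, and we denote its weight spaces by $V_\lambda[\eta]$.

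(U4) For each $\lambda\in P^+$ there is a central element
$$z_\lambda\in\bigoplus_{\mu\in Q^+,\ \eta\in P}U^-_{-\mu}K_{-\mu-2\eta}U^+_\mu$$
whose $(\mu,\eta)$-component $\sum_ky_kK_{-\mu-2\eta}x_k$ satisfies
$$\sum_k(y_k,x)(y,x_k)=q^{\langle\mu-2\rho,\,\mu+\eta\rangle}\tr\bigl(yx\mid V_\lambda[\eta]\bigr)\qquad(x\in U^+_\mu,\ y\in U^-_{-\mu}).$$
This is the element that represents the quantum trace of $V_\lambda$ under the Rosso form. The map $\HC$, given by $\pr$ followed by $K_\nu\mapsto q^{-\langle\rho,\nu\rangle}K_\nu$, is an isomorphism from $Z(U)$ onto $L[K_{2\nu}:\nu\in P]^W$, and
$$\HC(z_\lambda)=\chi_\lambda:=\sum_\eta\dim V_\lambda[\eta]\,K_{-2\eta}.$$
In particular $Z(U)$ is the polynomial algebra on $z_{\varpi_1},\dots,z_{\varpi_n}$. See \cite[6.20--6.26]{Jan}, and \cite[Chapter 7]{Jos} or \cite{VY} for the simply connected form.

Since $U^0$ is finite over $\HC(Z(U))$, only finitely many highest weights share a given central character. Hence Verma modules have finite length.

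\subsection{Quantized coordinate rings}\label{Oq}
Let $\Of_q$ be the algebra of matrix coefficients of the $V_\lambda$. By \cite[I.8.16--I.8.18]{BG}, it has generators $x_1,\dots,x_m$ satisfying
\begin{equation}\label{Oqrel}
x_jx_i-q_{ij}x_ix_j\in\sum_{s<i}\sum_{t}(Lx_sx_t+Lx_tx_s)\qquad(i<j),
\end{equation}
where each $q_{ij}$ is a power of $q^{1/d}$. These relations come from the $\mathcal R$-matrix and hold over any field.

Restricting to the first simple root, and then to a Borel subalgebra, gives a surjection
\begin{equation}\label{Borel}
\Of_q\to L\langle a^{\pm1},b\rangle/(ab-q_1ba).
\end{equation}

\subsection{Fr\'echet-Stein algebras}\label{FSfacts}
A Fr\'echet algebra is \emph{Fr\'echet-Stein} if it is the limit $\A=\varprojlim\A_k$ of a tower of Noetherian Banach algebras whose transition maps are flat with dense image. A module is \emph{coadmissible} if it is a limit $\M=\varprojlim\M_k$ of finitely generated $\A_k$-modules with $\A_k\otimes_{\A_{k+1}}\M_{k+1}\cong\M_k$. We quote the following from \cite[\S\S2--3]{ST}. The proofs there apply to any $L$.
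\begin{enumerate}
\item A finitely generated module over a Noetherian Banach algebra has a canonical Banach topology. Its submodules are closed, and maps between such modules are continuous and strict.
\item The maps $\A\to\A_k$ are flat, and $\M_k\cong\A_k\otimes_\A\M$.
\item Coadmissible modules form an abelian category containing the finitely presented modules. Morphisms are continuous with closed image. A submodule is closed if and only if it is coadmissible, if and only if the quotient by it is coadmissible.
\item The quotient of $\A$ by a closed two-sided ideal is Fr\'echet-Stein.
\end{enumerate}

\section{Completions of quantum groups}

\subsection{Arens-Michael envelopes}\label{AM}
Let $\T$ be the free $L$-algebra on $x_1,\dots,x_m$ and let $\pi:\T\to A$ be a surjection. For $r\in\mathbb R_{>0}^m$, let $|\cdot|_r$ be the norm on $\T$ for which the words are orthogonal and $|x_{i_1}\cdots x_{i_k}|_r=r_{i_1}\cdots r_{i_k}$. The quotient seminorm $\norm\cdot_r$ on $A$ is the largest algebra seminorm with $\norm{x_i}\leq r_i$ for all $i$. Denote the Hausdorff completion by $A_r$. Then
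$$\wideparen A=\varprojlim_rA_r$$
is the Arens-Michael envelope of $A$, that is, its completion for all algebra seminorms.

\begin{definition}
The algebra $A$ is \emph{almost $q$-commutative} if the generators can be chosen and given positive integer degrees $\delta_i$ so that, in $A$,
$$x_jx_i=q_{ij}x_ix_j+p_{ij}\qquad(i<j),$$
where $q_{ij}\in L$ has absolute value $1$ and $p_{ij}\in\T$ has degree less than $\delta_i+\delta_j$. Any further relations are allowed. With these data fixed, put
$$\theta(r)=\max_{i<j}\frac{|p_{ij}|_r}{r_ir_j},$$
and call $r$ \emph{admissible} if $\theta(r)<1$.
\end{definition}

The function $\theta$ is a maximum of finitely many monomials. So the admissible radii form an open set which is convex in the coordinates $\log r_i$. For any $s\in\mathbb R^m_{>0}$, the radius $(s_i\tau^{\delta_i})_i$ is admissible for $\tau\gg0$. The opposite algebra is almost $q$-commutative with the same function $\theta$, so it will be enough to prove two-sided statements on one side.

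\subsection{Straightening}\label{straight}
Let $A$ be almost $q$-commutative, and let $\Pp\subseteq\T$ be the span of the ordered monomials $x^a$, $a\in\N^m$.

\begin{lem}
There is a linear projection $\st:\T\to\Pp$ with $\pi\circ\st=\pi$ and with the following property. If the word $u$ is a rearrangement of $x^a$, then $\st(u)=cx^a+e$, where $|c|=1$, $\deg e<\deg u$, and $|e|_r\leq\theta(r)r^a$ for every admissible $r$.
\end{lem}

\begin{proof}
We use induction on the degree of $u$, and then on its number of inversions. If $u$ is ordered, put $\st(u)=u$. Otherwise choose a factorisation $u=u'x_jx_iu''$ with $i<j$, and put
$$\st(u)=q_{ij}\st(u'x_ix_ju'')+\st(u'p_{ij}u'').$$
By induction the second term has smaller degree than $u$, and its norm is at most $|u'p_{ij}u''|_r\leq\theta(r)r^a$.
\end{proof}

Thus for admissible $r$ the seminorm $\norm\cdot_r$ is also the quotient seminorm from $\Pp$. If $\Pp_r$ denotes the completion of $\Pp$, then $A_r$ is the quotient of $\Pp_r$ by the closure of $\Pp\cap\ker\pi$. The operators $X^a(f)=\st(x^af)$ extend to $\Pp_r$ with norm at most $r^a$, and they satisfy $\pi(X^af)=x^a\pi(f)$.

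\subsection{The algebras $\U^\sigma$}\label{Usigma}
Assume that $|q|=1$.

\begin{lem}
The algebras $\Of_q$ and $U$ are almost $q$-commutative.
\end{lem}

\begin{proof}
For $\Of_q$, take $\delta_i=2^m-2^{m-i}$ in \eqref{Oqrel}.

For $U$, take the generators $F_{\beta_j}$, $K_{\pm\varpi_i}$, $E_{\beta_j}$ in that order. Give $K_{\pm\varpi_i}$ degree $1$, and give $E_{\beta_j}$ and $F_{\beta_j}$ degree $D_j=D\htt\beta_j+D_0^j$. If $D_0$ exceeds twice the largest height of a root, then the correction terms in the $E$--$E$ and $F$--$F$ relations of (U1) have smaller degree. If $D$ is then taken large, the same is true of the $E$--$F$ relations. The relations in which one of the two generators is a $K$ have no correction terms.
\end{proof}

For $1\leq\sigma<\infty$ and $\tau\geq1$, give $K_{\pm\varpi_i}$ radius $\sigma$, and give $E_{\beta_j}$ and $F_{\beta_j}$ radius $\tau^{D_j}$. This radius is admissible when $\tau$ is large compared with $\sigma$, and we only consider such pairs. Write $U_{\sigma,\tau}$ for the completion. By \ref{straight} and (U1), it has the orthogonal basis $F^aK_\nu E^b$, with
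\begin{equation}\label{PBWnorm}
\norm{F^aK_\nu E^b}_{\sigma,\tau}=\sigma^{\sum|\nu_i|}\,\tau^{\sum D_j(a_j+b_j)}\qquad\Bigl(\nu=\sum\nu_i\varpi_i\Bigr).
\end{equation}
Here we used that cancelling $K_{\varpi_i}$ against $K_{-\varpi_i}$ does not increase norms.

\begin{definition}
For $\sigma<\infty$ put $\U^\sigma=\varprojlim_\tau U_{\sigma,\tau}$. Put $\U^\infty=\varprojlim_{\sigma,\tau}U_{\sigma,\tau}=\wideparen U$.
\end{definition}

By \eqref{PBWnorm}, each $\U^\sigma$ embeds densely in $\U^1$. The norms $\norm\cdot_{1,\tau}$ extend the Gauss norm of $U^0$, and any algebra seminorm extending the Gauss norm is dominated by one of them. So by \cite[Corollary 4.7]{Dup}, $\U^1$ is the algebra denoted there by $\wideparen{U_q}$.

\section{Fr\'echet-Stein structures}

In \ref{division}--\ref{FS}, $A$ is an almost $q$-commutative algebra.

\subsection{Division}\label{division}
Order $\N^m$ by degree and then lexicographically. This total order is compatible with addition, and every element has finitely many predecessors. Let $r$ be admissible. For $0\neq f=\sum c_ax^a\in\Pp_r$, let $\lex_r(f)$ be the largest $a$ with $|c_a|r^a=|f|_r$.

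Suppose given non-zero $f_1,\dots,f_k\in\Pp_r$. Put $a_j=\lex_r(f_j)$ and $\Gamma=\bigcup_j(a_j+\N^m)$. For $a\in\Gamma$, choose $j=j(a)$ with $a\in a_j+\N^m$ and put $g_a=X^{a-a_j}f_j$. For $a\notin\Gamma$, put $g_a=x^a$.

\begin{lem}
The $g_a$ form an orthogonal basis of $\Pp_r$. For $a\in\Gamma$ we have $\lex_r(g_a)=a$ and $|g_a|_r=r^{a-a_j}|f_j|_r$.
\end{lem}

\begin{proof}
We may scale $f_j$ so that its coefficient of $x^{a_j}$ is $1$. The terms of $f_j$ beyond $x^{a_j}$ tend to zero, and each has norm less than $r^{a_j}$. So there is one $\epsilon\in[\theta(r),1)$ such that, for every $j$, their sum has norm at most $\epsilon r^{a_j}$. By Lemma \ref{straight},
$$g_a=c_ax^a+g_a'+g_a'',\qquad|c_a|=1,\quad|g'_a|_r\leq r^a,\quad|g''_a|_r\leq\epsilon r^a,$$
where $g'_a$ involves only exponents smaller than $a$. This gives the second assertion.

The triangular map $x^a\mapsto c_ax^a+g_a'$ is a contractive bijection of $\Pp$, and its inverse is contractive by induction on $a$. It therefore extends to a bijective isometry of $\Pp_r$. The map $x^a\mapsto g_a$ differs from this isometry by an operator of norm at most $\epsilon$, so it too is a bijective isometry.
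\end{proof}

\begin{prop}
If $r$ is admissible, then $A_r$ is Noetherian.
\end{prop}

\begin{proof}
Let $I$ be a left ideal and let $J\subseteq\Pp_r$ be its preimage. Since $J$ is stable under the $X^a$, the Lemma shows that $\Gamma=\lex_r(J\setminus0)$ is stable under adding elements of $\N^m$. By Dickson's lemma, $\Gamma=\bigcup_j(\lex_r(f_j)+\N^m)$ for finitely many $f_j\in J$.

Expand $g\in J$ as $\sum c_ag_a$. The image of $\sum_{a\in\Gamma}c_ag_a$ in $A_r$ is
$$\sum_j\Bigl(\sum_{j(a)=j}c_ax^{a-a_j}\Bigr)\pi(f_j),$$
and the inner sums converge. Hence the remainder $\sum_{a\notin\Gamma}c_ax^a$ lies in $J$. It involves no exponent from $\Gamma$, so it is zero. Thus the $\pi(f_j)$ generate $I$.
\end{proof}

\subsection{Shrinking the radius}\label{shrink}
The main step is to decrease one coordinate of $r$ by a small amount.

\begin{lem}
Let $r$ be admissible. Let $r'$ be obtained from $r$ by replacing $r_i$ with a positive number $b$ such that $\theta(r)r_i\leq b\leq r_i$. Then $A_r\to A_{r'}$ is flat.
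\end{lem}

\begin{proof}
Write $x=x_i$ and $B=A_r$. Moving $x$ past a letter $x_j$ produces a unit of $R$ and an error of norm at most $\theta(r)r_ir_j\leq br_j$. So for each $f\in\T$ we can write, in $A$,
\begin{equation}\label{move}
fx=xf'+f''\quad\text{with}\quad|f'|_r\leq|f|_r,\quad|f''|_r\leq b|f|_r.
\end{equation}
The same holds with the sides exchanged. Iterating that version gives
\begin{equation}\label{movel}
x^lf=\sum_{k=0}^lf_kx^k\quad\text{with}\quad|f_k|_r\leq b^{l-k}|f|_r.
\end{equation}

Let $B\langle t\rangle$ be the algebra of series $\sum t^ku_k$ in a central variable $t$, with $u_k\in B$ and $b^k\norm{u_k}\to0$. It is the completion of the almost $q$-commutative algebra $A[t]$ at the admissible radius $(r,b)$. So it is Noetherian by Proposition \ref{division}. The right ideal $(t-x)B\langle t\rangle$ is therefore closed, and the quotient $Y$ by it is a Banach right $B$-module.

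\emph{Step 1: $Y\cong A_{r'}$ as right $B$-modules.} The map $\sum t^ku_k\mapsto\sum x^ku_k$ induces a contractive right $B$-linear map $\varepsilon:Y\to A_{r'}$. The natural map $\iota:A\to Y$ has dense image, because $t^ku\equiv x^ku$.

Right multiplication by $x_j$ on $Y$ has norm at most $r_j$. By \eqref{move} we have $t^kfx\equiv t^{k+1}f'+t^kf''$, so right multiplication by $x$ has norm at most $b$. The operator norm of right multiplication is thus an algebra seminorm on $A$ dominated by $\norm\cdot_{r'}$. Hence $\iota$ extends continuously to $A_{r'}$. By density, this extension is inverse to $\varepsilon$.

\emph{Step 2: $t-x$ is injective on $M\langle t\rangle$ for every finitely generated $B$-module $M$.} Here $M\langle t\rangle$ is defined in the same way as $B\langle t\rangle$. An element of the kernel is a sequence $(m_k)$ with
$$xm_0=0,\qquad xm_{k+1}=m_k,\qquad b^k\norm{m_k}\to0.$$
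The submodule $M'$ generated by all the $m_k$ is closed, and it is generated by $m_0,\dots,m_e$ for some $e$. These elements are killed by $x^{e+1}$. So \eqref{movel} gives a constant $C$ with
$$\norm{x^lfm_j}\leq Cb^l|f|_r\qquad(l\geq0,\ f\in\T,\ j\leq e).$$
By density and the open mapping theorem, there is a constant $C'$ such that $\norm{x^ly}\leq C'b^l\norm y$ for all $y\in M'$ and all $l$. Consequently
$$\norm{m_k}=\norm{x^lm_{k+l}}\leq C'b^{-k}\cdot b^{k+l}\norm{m_{k+l}}.$$
The right side tends to $0$ as $l\to\infty$, so $m_k=0$.

\emph{Step 3.} The functor $M\mapsto M\langle t\rangle$ is exact on finitely generated modules, by strictness. It agrees with $B\langle t\rangle\otimes_B-$ on finite free modules, hence on all finitely generated ones. So $B\langle t\rangle$ is a flat right $B$-module. By Step 1, and Step 2 for $M=B$,
$$0\to B\langle t\rangle\xrightarrow{\ t-x\ }B\langle t\rangle\to A_{r'}\to0$$
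is a flat resolution. Step 2 now gives $\Tor_1^B(A_{r'},M)=0$ for all finitely generated $M$.
\end{proof}

\begin{prop}
If $r$ and $r'$ are admissible and $r'\leq r$ coordinatewise, then $A_r\to A_{r'}$ is flat.
\end{prop}

\begin{proof}
Join $r$ to $r'$ by a segment in logarithmic coordinates. On some neighbourhood of this segment we have $\theta\leq\theta_0$, with $0<\theta_0<1$. Subdivide the segment finely and change one coordinate at a time. This gives a finite chain from $r$ to $r'$ inside the neighbourhood, in which each step multiplies one coordinate by a number in $[\theta_0,1]$. The Lemma applies to every step.
\end{proof}

\subsection{Algebraic ideals}\label{algebraic}

\begin{prop}
Every left ideal $I$ of $A$ is finitely generated. Moreover there are admissible radii $r$, with all coordinates as large as desired, for which $A_r\otimes_AI\to A_r$ and $A/I\to A_r/A_rI$ are injective.
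\end{prop}

\begin{proof}
Let $J=\Pp\cap\pi^{-1}(I)$. For $0\ne f\in\Pp$, let $\lex(f)$ be the largest exponent occurring in $f$. Lemma \ref{straight} gives $\lex(X^af)=a+\lex(f)$. So $\Gamma=\lex(J\setminus0)$ equals $\bigcup_j(a_j+\N^m)$, where $a_j=\lex(f_j)$ for some $f_1,\dots,f_k\in J$. Define $g_a$ as in \ref{division}. By triangularity, the $g_a$ form a basis of $\Pp$, and those with $a\in\Gamma$ form a basis of $J$. In particular the map
$$\phi:A^k\to A,\qquad(u_j)\mapsto\sum u_j\pi(f_j),$$
has image $I$.

Choose $s_1\gg\dots\gg s_m\gg1$ so that, in each $f_j$, the term with exponent $a_j$ has strictly larger $s$-norm than the other terms of top degree. For $\tau\gg0$, the radius $r=(s_i\tau^{\delta_i})_i$ is admissible and $\lex_r(f_j)=a_j$ for all $j$. By Lemma \ref{division}, the $g_a$ are then an orthogonal basis of $\Pp_r$.

The ideal $A_rI$ is closed, so $A_r/A_rI=\Pp_r/\overline J$. This space has the orthogonal basis $(x^a)_{a\notin\Gamma}$, which is also a basis of $A/I$. This proves the injectivity of the second map.

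Orthogonality also shows that, for $g\in J$, we have $\pi(g)=\phi((u_j))$ with $\norm{u_j}_r\leq|g|_r/|f_j|_r$. Suppose that $u\in A_r^k$ is killed by the extension of $\phi$, and choose $u^{(l)}\in A^k$ tending to $u$. Then $\phi(u^{(l)})\to0$, so $\phi(u^{(l)})=\phi(v^{(l)})$ for some $v^{(l)}\in A^k$ tending to $0$. Thus $u=\lim(u^{(l)}-v^{(l)})$ lies in the closed submodule $A_r\ker\phi$. Since $A_r\otimes_AI=A_r^k/A_r\ker\phi$, the first map is injective.
\end{proof}

\subsection{The Fr\'echet-Stein property}\label{FS}

\begin{thm}
Let $A$ be almost $q$-commutative, and let $r(1)\leq r(2)\leq\cdots$ be admissible radii. Then $\A=\varprojlim A_{r(k)}$ is Fr\'echet-Stein, and $\A$ and all the $A_{r(k)}$ are flat over $A$. The Arens-Michael envelope $\wideparen A$ is Fr\'echet-Stein and faithfully flat over $A$.
\end{thm}

\begin{proof}
Propositions \ref{division} and \ref{shrink} show that $\A$ is Fr\'echet-Stein. Given $k$ and a left ideal $I$, choose $r\geq r(k)$ as in Proposition \ref{algebraic}. Since $A_r\to A_{r(k)}$ is flat, the map $A_{r(k)}\otimes_AI\to A_{r(k)}$ is injective. So $A_{r(k)}$ is flat over $A$.

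The module $\A\otimes_AI$ is finitely presented, hence coadmissible. It is therefore the limit of the $A_{r(k)}\otimes_AI$, and it injects into $\A$. So $\A$ is flat over $A$.

Admissible radii are cofinal among all radii, so $\wideparen A$ is of the form $\A$. If $I\neq A$, then $A_r\otimes_AA/I\neq0$ for some $r$ by Proposition \ref{algebraic}. Hence $\wideparen A\otimes_AA/I\neq0$.
\end{proof}

Combining this with \ref{Usigma}, we obtain:

\begin{cor}
Let $|q|=1$. Then $\wideparen{\Of_q}$ is Fr\'echet-Stein and faithfully flat over $\Of_q$. For $1\leq\sigma\leq\infty$, the algebra $\U^\sigma$ is Fr\'echet-Stein and flat over $U$, and it is faithfully flat for $\sigma=\infty$.
\end{cor}

\begin{remark}
The Theorem applies to any algebra which is finite over a finitely generated central subalgebra: give the central generators degree $1$, and the module generators one large degree. So it also covers the De Concini-Kac quantum groups at roots of unity, which are finite over their centres \cite{DK}.
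\end{remark}

\subsection{The case $|q|\neq1$}\label{nonunit}

\begin{thm}
Let $|q|\ne1$.
\begin{enumerate}
\item The algebra $\wideparen U$ is a countable product of finite dimensional algebras, and hence is Fr\'echet-Stein. We have $\wideparen U\otimes_UV=0$ for every infinite dimensional simple module $V$.
\item The algebra $\wideparen{\Of_q}$ is not Fr\'echet-Stein.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $ueu^{-1}=ce$ in a Banach algebra, where $c\in L^\times$ and $|c|\neq1$. Then $|c|^{\pm k}\norm{e^k}\leq\norm u\norm{u^{-1}}\norm{e^k}$ for all $k$, so $e$ is nilpotent.

(i) By this observation, the root vectors are nilpotent in every $U_r$. The quotient of $U$ by the $k$-th powers of all root vectors is finite dimensional. Indeed, $F_i^k=0$ forces $\prod_{|j|<k}(K_{\alpha_i}^2-q_i^{2j})=0$ by the computation in \cite[2.3]{Jan}, and we can then apply (U1). So $\wideparen U$ is the limit of the finite dimensional quotients of $U$, and countably many of these are cofinal.

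Fix a maximal ideal $\mathfrak m$ of $Z(U)$, and consider the finite dimensional modules killed by a power of $\mathfrak m$. By \ref{central}, their generalised weights over an algebraic closure lie in a finite set depending only on $\mathfrak m$. So a fixed power of each root vector kills all these modules, and $U$ acts on them through a single finite dimensional quotient $U_{\mathfrak m}$, which we take minimal. Every finite dimensional quotient of $U$ splits according to the ideals $\mathfrak m$. Hence $\wideparen U=\prod_{\mathfrak m}U_{\mathfrak m}$, with countably many non-zero factors.

The finite subproducts form a Fr\'echet-Stein tower. The coadmissible module $\wideparen U\otimes_UV$ is the product of the $U_{\mathfrak m}\otimes_UV$. These are finite dimensional quotients of $V$, so they vanish.

(ii) Suppose the contrary. Let $\A$ be the quotient of $\wideparen{\Of_q}$ by the closure of the kernel of \eqref{Borel}. Then $\A=\varprojlim\A_l$ is Fr\'echet-Stein. For $k\geq0$, consider the continuous $\A$-module $S_k$ with basis $v_0,\dots,v_k$ and action
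$$av_j=q_1^{j-k}v_j,\qquad bv_j=v_{j+1},\qquad v_{k+1}=0.$$
The module $S_0$ is the quotient of $\A$ by a closed ideal, so it is coadmissible. It embeds in $S_k$ as the line spanned by $b^kv_0$.

Given $l$, choose $k$ with $b^k=0$ in $\A_l$. Then the map $\A_l\otimes_\A S_0\to\A_l\otimes_\A S_k$ is zero. It is also injective, by flatness. So $\A_l\otimes_\A S_0=0$ for all $l$, which contradicts $S_0\neq0$.
\end{proof}

In particular, the results of the next two sections fail for $\wideparen U$ when $|q|\ne1$. From now on we assume that $|q|=1$.

\section{Verma modules and category $\hat\Of$}

Fix $\sigma\in[1,\infty]$. Put $\U=\U^\sigma$, and write $\wideparen M=\U\otimes_UM$ for a finitely generated $U$-module $M$. By Corollary \ref{FS}, this is an exact functor to coadmissible $\U$-modules.

\subsection{The categories}\label{cats}
For any $U$-module $M$, let $M^\fin$ be the sum of its finite dimensional $U^{\geq0}$-submodules. This is a $U$-submodule, and $M\mapsto M^\fin$ is left exact. The \emph{weights} of $M^\fin$ are the characters $\xi:P\to\bar L^\times$ that occur in it after extending scalars to an algebraic closure. Put
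$$X_\sigma=\{\xi:|\xi(\pm\varpi_i)|\leq\sigma\text{ for all }i\}.$$
This set is stable under multiplication by $q^P$.

\begin{definition}
The category $\Of_\sigma$ consists of the finitely generated $U$-modules $M$ such that $M=M^\fin$ and all weights lie in $X_\sigma$. The category $\hat\Of_\sigma$ consists of the coadmissible $\U$-modules $\M$ in which $\M^\fin$ is dense. When $\sigma=\infty$, we also require the weights of $\M^\fin$ to lie in $X_{\sigma'}$ for some $\sigma'<\infty$.
\end{definition}

Formation of $\U$, $\wideparen M$, $M^\fin$ and $\Ext$ commutes with finite extensions of $L$. So when proving a statement about finitely many objects of $\Of_\sigma$, we may assume that their weights take values in $L$. Such an object has a finite filtration by highest weight modules. Hence it has finite length, with composition factors $V(\xi)$, $\xi\in X_\sigma$.

\subsection{Highest weight modules}\label{hw}
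Let $V$ be a non-zero quotient of $M(\xi)$, where $\xi\in X_\sigma$. For $\mu\in Q^+$, denote its weight space of weight $\xi q^{-\mu}$ by $V^\mu$. Let $\sigma'$ be finite with $\xi\in X_{\sigma'}$.

Since ideals of $U_{\sigma',\tau}$ are closed, $U_{\sigma',\tau}\otimes_UV$ is the completion of $V$ for the quotient seminorm from $U$. The quotient map $U\to M(\xi)$ sends $F^aK_\nu E^b$ to $\xi(\nu)F^av$ if $b=0$, and to zero otherwise. So by \eqref{PBWnorm}, the vectors $F^av$ in $M(\xi)$ are orthogonal, with norms $\tau^{\sum D_ja_j}$.

The module $V$ is the quotient of $M(\xi)$ by a graded subspace. It therefore carries a \emph{norm} $\norm\cdot_\tau$, independent of $\sigma'$, for which the $V^\mu$ are orthogonal. In particular
\begin{equation}\label{nonzero}
U_{\sigma',\tau}\otimes_UV\neq0,
\end{equation}
and
\begin{equation}\label{series}
\wideparen V=\Bigl\{\sum_{\mu\in Q^+}v_\mu:\ v_\mu\in V^\mu,\ \norm{v_\mu}_\tau\to0\text{ for all }\tau\Bigr\}.
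\end{equation}
As $D_j\geq\htt\beta_j$, we have $\norm{v_\mu}_{c\tau}\geq c^{\htt\mu}\norm{v_\mu}_\tau$ for $c\geq1$. Consequently $\wideparen V$ is stable under multiplying the $v_\mu$ by scalars which grow at most exponentially in $\htt\mu$.

\begin{lem}
We have $\wideparen V^\fin=V$. If $V$ is simple, then $\wideparen V$ has no proper non-zero closed submodule.
\end{lem}

\begin{proof}
A $U^0$-finite vector is killed by an ideal of finite codimension in $U^0$. Only finitely many characters vanish on such an ideal, and the characters $\xi q^{-\mu}$ are distinct. So such a vector has finitely many non-zero components. This proves the first claim.

For the second, consider the polynomials
$$e_{i,k}(t)=\prod_{0<|j|\leq k}\frac{t-q_i^j}{1-q_i^j}.$$
We have $e_{i,k}(1)=1$, and $e_{i,k}(q_i^m)=0$ for $0<|m|\leq k$. For any $m\in\Z$, the value $e_{i,k}(q_i^m)$ is, up to sign and a power of $q$, the product of the Gaussian binomial coefficients $\binom{m-1}{k}_{q_i}$ and $\binom{m+k}{k}_{q_i}$. It therefore lies in $\Z[q^{\pm1}]\subseteq R$.

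The element $\xi(\varpi_i)K_{-\varpi_i}$ acts on $V^\mu$ by $q_i^{m_i}$, where $\mu=\sum m_i\alpha_i$. It follows that for $v\in\wideparen V$,
$$v_\mu=\lim_{k\to\infty}\ \prod_ie_{i,k}\bigl(q_i^{-m_i}\xi(\varpi_i)K_{-\varpi_i}\bigr)\,v.$$
So a non-zero closed submodule meets $V$ non-trivially. If $V$ is simple, the submodule contains $V$ and hence equals $\wideparen V$.
\end{proof}

\subsection{The equivalence}\label{main}

\begin{thm}
For $1\leq\sigma\leq\infty$, the functors $M\mapsto\wideparen M$ and $\M\mapsto\M^\fin$ are quasi-inverse equivalences between $\Of_\sigma$ and $\hat\Of_\sigma$. Every closed submodule of $\wideparen M$ is of the form $\wideparen{N}$ for a unique submodule $N\subseteq M$.
\end{thm}

\begin{proof}
For simple $M$, the map $M\to\wideparen M^\fin$ is bijective by Lemma \ref{hw}. Completion is exact and $(\cdot)^\fin$ is left exact, so induction on the length gives bijectivity for all $M\in\Of_\sigma$. Hence $\wideparen M\in\hat\Of_\sigma$, and
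$$\Hom_\U(\wideparen M,\wideparen{M'})=\Hom_U(M,\wideparen{M'})=\Hom_U(M,M')$$
for $M,M'\in\Of_\sigma$.

Next let $\Nn\neq0$ be a closed submodule of $\wideparen M$. By Lemma \ref{hw}, $\wideparen M$ has finite length in the category of coadmissible modules, with factors $\wideparen{V(\xi)}$. So $\Nn$ contains a copy of some $\wideparen{V(\xi)}$. By full faithfulness, this copy is $\wideparen S$ for a simple submodule $S\subseteq M$. Passing to $M/S$ and using induction, we get $\Nn=\wideparen N$. Necessarily $N=\Nn^\fin$.

It remains to prove essential surjectivity. Let $\M\in\hat\Of_\sigma$ and put $M=\M^\fin$. We claim that the weights of $M$ lie in $X_{\sigma'}$ for some finite $\sigma'\leq\sigma$. For $\sigma=\infty$ this holds by definition. For $\sigma<\infty$, take a weight vector, after a finite extension of scalars. It has non-zero image in the Banach module $U_{\sigma,\tau}\otimes_\U\M$ for some $\tau$. Its eigenvalues then satisfy $|\xi(\pm\varpi_i)|\leq\norm{K_{\pm\varpi_i}}_{\sigma,\tau}=\sigma$, so we can take $\sigma'=\sigma$.

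Fix one algebra $B=U_{\sigma',\tau}$ in a tower defining $\U$. It is flat over both $U$ and $\U$. By \eqref{nonzero}, the exact functor $B\otimes_U-$ kills no non-zero object of $\Of_{\sigma'}$.

Every finitely generated submodule $N\subseteq M$ lies in $\Of_{\sigma'}$. The kernel of $\wideparen N\to\M$ is closed, so it equals $\wideparen{N'}$ for some $N'\subseteq N$. Since $N$ embeds in $\M$, we have $N'=0$. Hence $B\otimes_UN$ embeds in $B\otimes_\U\M$, and strict inclusions between such submodules $N$ give strict inclusions in $B\otimes_\U\M$.

The $B$-module $B\otimes_\U\M$ is Noetherian, so $M$ is finitely generated. Thus $M\in\Of_\sigma$, and $\wideparen M\to\M$ is injective. Its image is closed and dense, so it is an isomorphism.
\end{proof}

\begin{remark}
(i) In an object of the category $\hat\Of$ of \cite{Dup}, the weight vectors are $U^{\geq0}$-finite and span a dense submodule. By the Theorem with $\sigma=1$, the object is the completion of that submodule. So \cite[Theorem 5.6]{Dup} corresponds to the subcategory of $\Of_1$ formed by the $U^0$-semisimple modules with weights in $q^P$.

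(ii) The boundedness condition for $\sigma=\infty$ is necessary. We have $U_{\sigma',\tau}\otimes_UV(\xi)=0$ when $\xi\notin X_{\sigma'}$. So if $|\xi_k(\varpi_1)|\to\infty$, then $\prod_k\wideparen{V(\xi_k)}$ is coadmissible. Its finite vectors are dense, but it has infinite length.
\end{remark}

\subsection{Extensions}\label{ext}
Call a character $\xi$ \emph{Diophantine} if there is $c>0$ such that
$$\max_i|\xi(\varpi_i)-q_i^{m_i}|\geq c^{|m_1|+\dots+|m_n|}$$
for all but finitely many $m\in\Z^n$. This property depends only on the coset $\xi q^Q$.

\begin{lem}
Every character in $q^P$ is Diophantine.
\end{lem}

\begin{proof}
Put $u=q^{1/d}$. It suffices to find $c>0$ with $|u^k-1|\geq c^{|k|}$ for all $k\neq0$. Let $\epsilon=|p|$ if $L$ has mixed characteristic $(0,p)$, and let $\epsilon=1$ otherwise. The integers $k$ with $|u^k-1|<\epsilon$ form a subgroup $k_0\Z$, and only these need attention.

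In characteristic $0$ we have $|u^{k_0l}-1|=|l|_L\,|u^{k_0}-1|$. In characteristic $p$ we have $|u^{k_0l}-1|=|u^{k_0}-1|^{p^j}$, where $p^j$ is the exact power of $p$ dividing $l$. In both cases the required bound follows.
\end{proof}

\begin{thm}
Let $M,N\in\Of_\sigma$. Suppose that $\xi\zeta^{-1}$ is Diophantine for all weights $\zeta$ of $M$ and $\xi$ of $N$; for instance, suppose that all these weights are integral. Then the map
$$\Ext^k_U(M,N)\to\Ext^k_\U(\wideparen M,\wideparen N)$$
is bijective for every $k\geq0$, where $\Ext$ is taken in the categories of all modules.
\end{thm}

\begin{proof}
By flatness, the target is $\Ext^k_U(M,\wideparen N)$. So we must show that $\Ext^*_U(M,Y)=0$, where $Y=\wideparen N/N$. As $Y$ is exact in $N$, we may assume that $N=V(\xi)$. Let $\Lambda$ be the union of the $q^Q$-cosets of the weights of $M$.

Let $\zeta\in\Lambda$. The element $\kappa_i=K_{\varpi_i}-\zeta(\varpi_i)$ acts on $N^\mu$ by the scalar
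$$\zeta(\varpi_i)q_i^{-m_i}\bigl((\xi\zeta^{-1})(\varpi_i)-q_i^{m_i}\bigr),\qquad\mu=\sum m_j\alpha_j.$$
For all but finitely many $\mu$, we can choose $i(\mu)$ so that this scalar has an inverse which is bounded exponentially in $\htt\mu$. Let $h_i$ act on $N^\mu$ by that inverse if $i=i(\mu)$, and by zero otherwise.

By \ref{hw}, each $h_i$ extends to $\wideparen N$. It induces a $U^0$-linear endomorphism of $Y$, and $\sum_i\kappa_ih_i=1$ on $Y$. The $\kappa_i$ annihilate $\Ext^*_{U^0}(L_\zeta,Y)$, where $L_\zeta$ is the one dimensional module of weight $\zeta$. So these groups vanish. Since $U$ is free over $U^0$, it follows that
$$\Ext^*_U(U\otimes_{U^0}S,Y)=0$$
for every finite dimensional $U^0$-module $S$ with weights in $\Lambda$.

Now consider the finitely generated $U$-modules which are locally $U^0$-finite with weights in $\Lambda$. Each is a quotient of such a module $U\otimes_{U^0}S$, and the kernel belongs to the same class. Dimension shifting shows that $\Ext^k_U(-,Y)$ vanishes on this class for every $k$. The class contains $M$.
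\end{proof}

In particular, the modules in $\hat\Of_\sigma$ with integral weights are closed under extensions inside the category of all $\U$-modules. For general weights the comparison can fail.

\begin{example}
Take $\g=\mathfrak{sl}_2$, $L=\mathbb Q_p$ with $p$ odd, and $q=1+p$. Choose $a\in\Z_p\setminus\Z$ and integers $0<m_1<m_2<\cdots$ with $|a-m_k|^{1/m_k}\to0$. Put $\xi(\varpi)=q^{a/2}$ and $\zeta(\varpi)=q^{-a/2-1}$. These characters lie in different cosets of $q^Q$, so $\Ext^1_U(M(\zeta),M(\xi))=0$.

Consider the $U$-module $\Pi=\prod_mLF^mv$, which contains $\wideparen{M(\xi)}$. The element $u=\sum_kF^{m_k+1}v$ does not lie in $\wideparen{M(\xi)}$. However, the coefficients of both $Eu$ and $(K_\varpi-\zeta(\varpi))u$ are bounded by $|a-m_k|$, so these two elements do lie in $\wideparen{M(\xi)}$. Thus $u$ defines a non-zero map $M(\zeta)\to\Pi/\wideparen{M(\xi)}$. It does not lift to $\Pi$, which has no vector of weight $\zeta$. Therefore
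$$\Ext^1_\U\bigl(\wideparen{M(\zeta)},\wideparen{M(\xi)}\bigr)=\Ext^1_U\bigl(M(\zeta),\wideparen{M(\xi)}\bigr)\neq0.$$
\end{example}

\section{A Harish-Chandra isomorphism}

\subsection{Statement}\label{HC}
Write $\Of(\mathbb A^{n,\mathrm{an}}_L)$ for the Fr\'echet algebra of entire power series in $n$ variables.

\begin{thm}
Let $|q|=1$ and $1\leq\sigma\leq\infty$. Then $g\mapsto g(z_{\varpi_1},\dots,z_{\varpi_n})$ is an isomorphism of Fr\'echet algebras
$$\Of(\mathbb A^{n,\mathrm{an}}_L)\xrightarrow{\ \sim\ }Z(\U^\sigma).$$
In particular $Z(\U^\sigma)$ is the closure of $Z(U)$, and \cite[Conjecture 5.10]{Dup} holds.
\end{thm}

The map is well defined and continuous. By the open mapping theorem, it suffices to prove that it is bijective. Since $\U^\sigma$ is a dense subalgebra of $\U^1$, we have $Z(\U^\sigma)\subseteq Z(\U^1)$. So we may assume that $\sigma=1$. From now on we write $\U=\U^1$ and $\norm\cdot_\tau=\norm\cdot_{1,\tau}$.

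All these norms restrict to the Gauss norm on $U^0$, so the topology of $U^0$ alone cannot detect entire functions. We will instead recover the growth condition from the extreme terms of the elements $z_\lambda$.

\subsection{The Harish-Chandra projection}\label{proj}
Let $\Hh$ be the completion of $U^0$ for the Gauss norm, which is multiplicative. A central element $z\in\U$ commutes with the $K_\nu$, so it has an expansion
$$z=\sum_{\mu\in Q^+}z^{(\mu)},\qquad z^{(\mu)}\in U^-_{-\mu}\otimes\Hh\otimes U^+_\mu.$$
The maps $\pr$ and $\HC$ extend by continuity, and $\norm{\HC(z)}=\norm{z^{(0)}}$. On a vector of weight $q^{\nu-\rho}$ killed by the $E_i$, the element $z$ acts by $q^\nu(\HC(z))$.

\begin{lem}
Let $z\in Z(\U)$.
\begin{enumerate}
\item We have $\HC(z)=\sum_{\lambda\in P^+}c_\lambda\chi_\lambda$ for unique $c_\lambda\in L$ tending to $0$.
\item For each $\mu$ we have $z^{(\mu)}=\sum_\lambda c_\lambda z_\lambda^{(\mu)}$. In particular, $\HC$ is injective on $Z(\U)$.
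\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $f=\HC(z)$. Let $\nu\in P$ with $k=\langle\nu,\alpha_i^\vee\rangle\geq0$. Then $z$ acts on $\wideparen{M(q^{\nu-\rho})}$ by the scalar $q^\nu(f)$. This module contains the singular vector $F_i^kv$, of weight $q^{s_i\nu-\rho}$. So $q^\nu(f)=q^{s_i\nu}(f)$, and by symmetry this holds for all $\nu\in P$.

In the coordinates $K_{\varpi_j}$, the function $f-s_if$ therefore vanishes on $\prod_jq_j^\Z$. A non-zero analytic function on the unit circle has finitely many zeros, by Weierstrass preparation. Applying this one variable at a time gives $f=s_if$.

Grade $U$ by the finite group $P/2Q$, with $\deg K_\nu=\nu$, $\deg E_i=\alpha_i$ and $\deg F_i=0$. This grading extends to $\U$ by \eqref{PBWnorm}, and the homogeneous components of $z$ are central. If $z$ is homogeneous and $K_\nu$ occurs in $f$, then so does $K_{s_i\nu}$. Hence $\langle\nu,\alpha_i^\vee\rangle\alpha_i\in2Q$ for all $i$, that is, $\nu\in2P$.

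So in general $f$ lies in the closed span of the orthonormal family of orbit sums $\sum_{\eta\in W\lambda}K_{-2\eta}$, $\lambda\in P^+$. The $\chi_\lambda$ are obtained from the orbit sums by an integer matrix which is unitriangular for the dominance order. They are therefore another orthonormal basis of that span.

(ii) Fix $\tau$. We show by induction on $\htt\mu$ that there is a constant $C_\mu$ with
\begin{equation}\label{cont}
\norm{z^{(\mu)}}_\tau\leq C_\mu\norm{\HC(z)}\qquad\text{for all }z\in Z(\U).
\end{equation}
Choose bases as in (U3), put $S_{jk}=\pr(x_jy_k)$, and write $z^{(\mu)}=\sum y_ih_{ij}x_j$ with $h_{ij}\in\Hh$. The equality $\pr(zy_k)=\pr(y_kz)$ reads
$$\sum_{i,j}y_ih_{ij}S_{jk}=y_kz^{(0)}-\sum_{\mu'<\mu}\pr\bigl(z^{(\mu')}y_k\bigr).$$
By induction, the entries of the matrix $hS$ are bounded by a constant times $\norm{\HC(z)}$. Multiplying by the adjugate of $S$ gives a bound of the same kind for the $h_{ij}\det S$. Since $\det S\ne0$ and the norm of $\Hh$ is multiplicative, \eqref{cont} follows.

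Now apply \eqref{cont} to $z-\sum_{\lambda\in\Sigma}c_\lambda z_\lambda$, and let the finite set $\Sigma$ exhaust $P^+$.
\end{proof}

\subsection{The growth estimate}\label{growth}
Put $h(\lambda)=\htt(\lambda-w_0\lambda)$. This function is additive and increasing for the dominance order, and $h(\varpi_i)\geq1$.

\begin{prop}
There is a constant $C$ such that, for all $z\in Z(\U)$, all $\lambda\in P^+$ and all admissible $\tau\geq C$,
$$|c_\lambda|\leq(C/\tau)^{2h(\lambda)}\norm z_\tau.$$
\end{prop}

\begin{proof}
Fix $\lambda\in P^+$ and put $\mu=\lambda-w_0\lambda$. Applying simple reflections along a reduced expression of $w_0$ gives a product
$$y=F_{i_1}^{(k_1)}\cdots F_{i_N}^{(k_N)}\in U^-_{-\mu}$$
which carries a highest weight vector of $V_\lambda$, through extremal vectors, to a lowest weight vector. At each stage $E_i^{(k)}$ undoes $F_i^{(k)}$. So if $x=E_{i_N}^{(k_N)}\cdots E_{i_1}^{(k_1)}$, then $yx$ acts as the identity on the line $V_\lambda[w_0\lambda]$.

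Define a linear form $\phi_\lambda$ on $U$ by
$$\phi_\lambda(F^aK_\nu E^b)=(F^a,x)(y,E^b)$$
if $F^a\in U^-_{-\mu}$, $E^b\in U^+_\mu$ and $\nu=-\mu-2w_0\lambda$, and by zero on the other basis monomials.

Each root vector is a fixed linear combination of words in the Chevalley generators. So (U2) gives a constant $C$, independent of $\lambda$, such that $|(F^a,x)|$ and $|(y,E^b)|$ are at most $C^{h(\lambda)}$. By \eqref{PBWnorm}, the monomials in question have norm at least $\tau^{2h(\lambda)}$. Thus $\phi_\lambda$ extends to $\U$, and
\begin{equation}\label{phibound}
|\phi_\lambda(u)|\leq(C/\tau)^{2h(\lambda)}\norm u_\tau.
\end{equation}

By (U4), $\phi_\lambda(z_{\lambda'})$ is a power of $q$ times $\tr(yx\mid V_{\lambda'}[w_0\lambda])$. This trace is $1$ for $\lambda'=\lambda$, and it is $0$ unless $\lambda'\geq\lambda$. It always lies in $R$. Indeed, apply all products of divided powers of the $F_i$ to a highest weight vector of $V_{\lambda'}$. The resulting vectors span a finitely generated, weight-graded $R$-lattice, and the usual commutation formula shows that this lattice is stable under the $E_i^{(k)}$. By Lemma \ref{proj}(ii),
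\begin{equation}\label{triangular}
\phi_\lambda(z)=\sum_{\lambda'\geq\lambda}c_{\lambda'}\phi_\lambda(z_{\lambda'}),\qquad|\phi_\lambda(z_{\lambda'})|\leq1,\quad|\phi_\lambda(z_\lambda)|=1.
\end{equation}

Suppose now that $c_\lambda\neq0$. Only finitely many $\lambda'\geq\lambda$ satisfy $|c_{\lambda'}|\geq|c_\lambda|$. Let $\lambda_1$ be maximal among them. Then $|c_{\lambda'}|<|c_{\lambda_1}|$ for all $\lambda'>\lambda_1$, so \eqref{triangular} for $\lambda_1$ gives $|\phi_{\lambda_1}(z)|=|c_{\lambda_1}|$. By \eqref{phibound},
$$|c_\lambda|\leq|c_{\lambda_1}|\leq(C/\tau)^{2h(\lambda_1)}\norm z_\tau\leq(C/\tau)^{2h(\lambda)}\norm z_\tau.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{HC}}
For $\lambda=\sum\lambda_i\varpi_i\in P^+$, put $\chi^\lambda=\prod_i\chi_{\varpi_i}^{\lambda_i}$. The families $(\chi^\lambda)$ and $(\chi_\lambda)$ are related by integer matrices which are unitriangular for the dominance order. In particular the $\chi^\lambda$ are orthonormal. For an entire series $g=\sum b_\lambda t_1^{\lambda_1}\cdots t_n^{\lambda_n}$, continuity gives
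$$\HC\bigl(g(z_{\varpi_1},\dots,z_{\varpi_n})\bigr)=\sum b_\lambda\chi^\lambda.$$
So our map is injective.

Conversely, let $z\in Z(\U)$. Rewriting $\HC(z)=\sum c_\lambda\chi_\lambda$ as $\sum b_\lambda\chi^\lambda$ and using Proposition \ref{growth}, we find that
$$|b_\lambda|\leq\sup_{\lambda'\geq\lambda}|c_{\lambda'}|\leq(C/\tau)^{2(\lambda_1+\dots+\lambda_n)}\norm z_\tau$$
for all large $\tau$. Hence $g=\sum b_\lambda t_1^{\lambda_1}\cdots t_n^{\lambda_n}$ is entire. The central elements $z$ and $g(z_{\varpi_1},\dots,z_{\varpi_n})$ have the same image under $\HC$, so they are equal by Lemma \ref{proj}(ii). \qed

\begin{thebibliography}{99}

\bibitem{Ard} K.~Ardakov, \emph{Equivariant $\mathcal D$-modules on rigid analytic spaces}, Ast\'erisque 423 (2021).

\bibitem{ABW} K.~Ardakov, A.~Bode and S.~Wadsley, \emph{$\wideparen{\mathcal D}$-modules on rigid analytic spaces III: weak holonomicity and operations}, arXiv:1904.13280.

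\bibitem{AW} K.~Ardakov and S.~Wadsley, \emph{$\wideparen{\mathcal D}$-modules on rigid analytic spaces I}, J. Reine Angew. Math. 747 (2019); arXiv:1501.02215.

\bibitem{Ari} O.~Yu.~Aristov, \emph{Banach space representations of Drinfeld-Jimbo algebras and their complex-analytic forms}, arXiv:2012.12565.

\bibitem{BQ} C.~Breuil and Z.~Qian, \emph{Splitting and making explicit the de Rham complex of the Drinfeld space}, preprint, 2024.

\bibitem{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.

\bibitem{CVV} X.~Caruso, T.~Vaccon and T.~Verron, \emph{Gr\"obner bases over Tate algebras}, arXiv:1901.09574.

\bibitem{DK} C.~De Concini and V.~G.~Kac, \emph{Representations of quantum groups at roots of $1$}, in Progr. Math. 92, Birkh\"auser, 1990.

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Quantum groups}, in Lecture Notes in Math. 1565, Springer, 1993.

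\bibitem{Dup} N.~Dupr\'e, \emph{Rigid analytic quantum groups and quantum Arens-Michael envelopes}, J. Algebra 537 (2019). Numbering refers to arXiv:1809.06177 (September 2018).

\bibitem{DupBB} N.~Dupr\'e, \emph{A Beilinson-Bernstein theorem for analytic quantum groups}, arXiv:1811.05417.

\bibitem{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem{Jos} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem{Koh} J.~Kohlhaase, \emph{Invariant distributions on $p$-adic analytic groups}, Duke Math. J. 137 (2007).

\bibitem{Lyu} A.~Lyubinin, \emph{$p$-adic quantum hyperenveloping algebra for $\mathfrak{sl}_2$}, arXiv:1312.4372.

\bibitem{Sch} T.~Schmidt, \emph{Verma modules over $p$-adic Arens-Michael envelopes of reductive Lie algebras}, arXiv:1008.3897.

\bibitem{ST} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).

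\bibitem{Smi} C.~Smith, \emph{On analytic analogues of quantum groups}, arXiv:1806.10502.

\bibitem{Soi} Y.~Soibelman, \emph{Quantum $p$-adic spaces and quantum $p$-adic groups}, arXiv:0704.2890.

\bibitem{VY} C.~Voigt and R.~Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. 2264, Springer, 2020; arXiv:1705.05661.

\end{thebibliography}

\end{document}
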